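\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[margin=3cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{{\rm d}}

\title{Asymptotic Safety to all orders in the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that an $f(R)$ flow equation for four dimensional gravity has a fixed point
with exactly two relevant directions, in every polynomial truncation of order $n\geq2$
and in the limit $n\to\infty$. This holds for an infinite dimensional family of
cutoff profiles, with or without the fields of the standard model.
For the usual spectrally adjusted equation I prove, at a known fixed point,
that the truncations converge, that the relevant directions are finite in number,
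and that the high eigenvalues are canonical up to an explicit shift.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{How many couplings are relevant?}
%%%%%%%%%%%%%%%%%%%%%%%%%

Let us take as theory space the Euclidean actions
$\Gamma_k=\int\dd^4x\sqrt g\,f_k(R)$, and use the dimensionless variables
\be
r=\frac{R}{k^2}\ ,\qquad
\varphi(r)=\frac{16\pi^2}{k^4}f_k(R)=\sum_j g_jr^j\ .
\ee
The dimensionless Newton and cosmological constants are $\tilde G=-\pi/g_1$ and
$\tilde\Lambda=-g_0/2g_1$. A dot will denote the derivative with respect to $t=\log k$.
Given a Renormalization Group (RG) equation for $\varphi$, its ``truncation of order $n$''
is obtained by putting $g_j=0$ for $j>n$ and expanding the equation through $r^n$.
Near a fixed point (FP) the truncated flow is governed by a matrix $M_n$.
Eigenvalues with negative real part are called relevant, and their directions
span the UV critical surface. Canonical power counting would give $\lambda_j=2j-4$.
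Asymptotic safety \cite{weinberg} requires that a FP exists, and that the number of
relevant directions stays finite when $n\to\infty$.

The review \cite{review} reports a FP with three relevant directions for $2\leq n\leq8$,
based on \cite{cpr,ms}. Such calculations have since reached $n=34$ \cite{flnr} and
$n=70$ \cite{fls}, and 144 couplings for actions built with the Riemann tensor
\cite{kluth}. They show high eigenvalues close to the canonical ones.
All these results are numerical and stop at a finite order.

For infinitely many couplings the two requirements have been studied separately.
On one side there are FP functions, found numerically in \cite{dsz} and, for specially
tuned cutoffs, in closed form by Ohta, Percacci and Vacca \cite{opv1,opv2}.
The nontrivial eigenvalues of the latter were estimated from truncations up to ninth order.
On the other side, Benedetti \cite{benedetti} and Mitchell, Morris and Stulga \cite{mms}
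showed, for a different equation, that the relevant directions are finite in number
{\it if} a FP exists. Their argument gives neither the FP nor the number
\cite{morrisstulga}. Finiteness is not automatic, since some $f(R)$ equations have
continuous spectra \cite{dietz}. An all-order FP is also known at leading order in the
inverse number of matter fields, where graviton loops drop out \cite{largen}.
(See \cite{eichhorn} for a recent survey.)
To my knowledge the two requirements have not been proved together for any
four dimensional $f(R)$ flow containing graviton loops.

I will do this for two flows. In the first one the scale derivative acts only on the
profile of the cutoff. Here the problem can be settled for all $n$ at once: there are
exactly two relevant directions, and the three lowest eigenvalues have a closed form
(section 2). The same is true in the presence of the standard model fields (section 3).
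The second flow is that of \cite{opv2}, with all its terms.
Here I prove convergence of the truncations, finiteness of the number of relevant
directions and the law $\lambda_j=2j-4+\delta+o(1)$, with $\delta$ given by a contour
integral (section 4). All new decimals below are rounded values of closed expressions.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gravity}
%%%%%%%%%%%%%%%%%%%%%%%%%

We start from the Exact RG Equation (ERGE) \cite{wetterich,reuter} in the single metric
approximation. With the exponential parametrization of the metric, the physical gauge
and a spherical background, it was shown in \cite{opv1,opv2} to take the form
\be
\label{erge}
\partial_t\Gamma_k=\frac12\sum_{s=0}^2(-1)^s\,
\Tr_s\frac{\partial_t\mathcal R_s}{H_s+\mathcal R_s}\ ,\qquad
H_s=Z_s(\Delta_s+m_s^2)\ .
\ee
The traces run over the modes with $\ell\geq2$ of scalars, transverse vectors and
transverse traceless tensors. One has $m_1=m_2=0$ and
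\begin{gather*}
\Delta_0=-\nabla^2\ ,\qquad \Delta_1=-\nabla^2-\frac R4\ ,\qquad
\Delta_2=-\nabla^2+\frac R6\ ,\\
Z_0=f''\ ,\qquad Z_1=1\ ,\qquad Z_2=-f'\ ,\qquad m_0^2=\frac{f'-Rf''}{3f''}\ .
\end{gather*}
The usual, ``spectrally adjusted'' cutoff is $\mathcal R_s=Z_sR_k$, where $R_k$ is a fixed
profile. It produces terms containing $\partial_tZ_s$, which we will keep in section 4.
In this section and the next the equation is instead
\be
\label{flow0}
\partial_t\Gamma_k=\frac12\sum_{s=0}^2(-1)^s\,
\Tr_s\frac{\partial_tR_k(\Delta_s)}{\Delta_s+R_k(\Delta_s)+m_s^2}\ .
\ee
One can read (\ref{flow0}) as the RG improved one loop equation, in which the terms
$\partial_tZ_s$ are neglected, as happens in proper time flows \cite{lp}.
One can also read it as (\ref{erge}) with nothing neglected, for the cutoff
defined on each eigenvalue $z$ of $\Delta_s$ by the linear equation
\be
\label{memory}
\partial_t\mathcal R_s=\frac{\partial_tR_k(z)}{z+R_k(z)+m_s^2}\,(H_s+\mathcal R_s)\ ,
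\qquad \mathcal R_s=0\ \ \text{for small }k\ .
\ee
This gives back $Z_sR_k$ when $Z_s$ does not run. Otherwise it involves the couplings at
scales below $k$.\footnote{For $R_k=(k^2-z)\theta(k^2-z)$ and $k^2>z$ one finds
$\mathcal R_2=k^2z\int_z^{k^2}Z_2(k')\,\dd k'^2/k'^4$. At the FP found below this is
positive, because $z\geq5R/6$ and $Z_2>0$ for $0\leq r\leq6/5$, while $\mathcal R_0$ and
$\mathcal R_1$ are the usual cutoffs. I do not claim positivity along every trajectory.
The proofs use only (\ref{flow0}).}

Write $z+R_k(z)=k^2P(z/k^2)$. I call a profile {\it admissible} if $P(z)=1$ near $z=0$,
$P(z)=z$ for $z\geq2$, and both $P(z)$ and $z/P(z)$ are nondecreasing.
We take $P$ smooth. The optimized profile $P=\max(1,z)$ \cite{litim} is included as a limit,
which amounts to the customary heat kernel evaluation.
As in \cite{largen}, flatness near $z=0$ makes the curvature expansion of the traces terminate.
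Indeed, with $\nu=\ell+3/2$, the operator $\Delta_s$ has eigenvalues $(\nu^2-q)R/12$ and
multiplicities $D_\nu=\kappa\nu(\nu^2-p)$, and the volume is $384\pi^2/R^2$.
If $W$ is smooth, constant near zero and vanishes for large argument,
the Euler--Maclaurin formula gives, to all orders in $r$,
\begin{gather*}
\frac{r^2}{24}\Tr_sW(\Delta_s/k^2)
=h_0\int_0^\infty\! zW\,\dd z+h_1r\int_0^\infty\! W\,\dd z+h_2r^2W(0)\ ,\\
h_0=3\kappa\ ,\quad h_1=\frac\kappa4(q-p)\ ,\quad
24h_2=\kappa\Big(\frac{q^2}4-\frac{pq}2-\frac p{24}-\frac7{960}\Big)
-D_{1/2}-D_{3/2}-D_{5/2}\ .
\end{gather*}
The resulting numbers agree with those of \cite{opv2}:
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$s$ & $\kappa$ & $p$ & $q$ & $h_0$ & $h_1$ & $2160\,h_2$\\
\midrule
0 & $1/3$ & $1/4$ & $9/4$ & 1 & $1/6$ & $-511$\\
1 & $1$ & $9/4$ & $25/4$ & 3 & $1$ & $-573$\\
2 & $5/3$ & $25/4$ & $9/4$ & 5 & $-5/3$ & $445$\\
\bottomrule
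\end{tabular}
\end{center}
In our case $W=(P-zP')/(P+w)$, with $w=m_s^2/k^2$. In terms of $x=z/P$ the two integrals are
\be
Q_2(w)=\int_0^1\frac{xP^3}{P+w}\,\dd x\ ,\qquad
Q_1(w)=\int_0^1\frac{P^2}{P+w}\,\dd x\ ,
\ee
where $1\leq P\leq2$. Thus (\ref{flow0}) becomes
\begin{gather}
\label{flow}
\dot\varphi+4\varphi-2r\varphi'
=a_0Q_2(0)+a_1Q_1(0)\,r+\frac{N}{2160}r^2
+Q_2(w)+\frac16Q_1(w)\,r-\frac{c\,r^2}{1+w}\ ,\\
w=\frac{\varphi'-r\varphi''}{3\varphi''}\ ,\qquad c=\frac{511}{2160}\ .\nonumber
\end{gather}
For pure gravity $a_0=2$, $a_1=-8/3$ and $N=1018$.
I keep these three numbers as symbols, because matter will change nothing else.

Following \cite{opv1} we try a quadratic $\varphi$. Then $w=g_1/6g_2$ does not depend on $r$,
and the r.h.s.\ of (\ref{flow}) is again quadratic.
So the quadratic actions are invariant under the nonlinear flow, in every truncation,
and no parameter of the cutoff has to be tuned. They contain one FP:
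\be
\label{fp}
\begin{aligned}
1+w_*&=\frac{511}{N}\ ,&\qquad 4g_{0*}&=a_0Q_2(0)+Q_2(w_*)\ ,\\
g_{2*}&=\frac{g_{1*}}{6w_*}\ ,&\qquad 2g_{1*}&=a_1Q_1(0)+\tfrac16Q_1(w_*)\ .
\end{aligned}
\ee
Since $P/(P+w_*)\leq\max(1,N/511)$, we have
\be
\label{sign}
2g_{1*}\leq\Big[a_1+\frac16\max\Big(1,\frac N{511}\Big)\Big]Q_1(0)\ .
\ee
For pure gravity this is negative, so $\tilde G_*>0$ for every admissible profile.

Now put $\varphi=\varphi_*+v$. The derivative $\varphi_*'$ vanishes at $r_0=-3w_*$, and it is
convenient to regard $v$ as a function of $y=r/r_0$.
Using $r_0\varphi_*''=|g_{1*}|$, the variation of $w$ is $[v'+(1-y)v'']/3|g_{1*}|$.
The linearized flow is therefore $\dot v=Mv$, where
\be
\label{M}
Mv=2yv'-4v-B(y)\big[v'+(1-y)v''\big]\ ,\qquad B=b_0+b_1y-b_2y^2\ .
\ee
The coefficients are
\begin{gather}
\label{b}
(b_0,b_1,b_2)=\frac{\big(I_2\,,\ \frac16I_1r_0\,,\ c\,r_0^2\big)}{3|g_{1*}|(1+w_*)^2}\ ,\\
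I_1=\int_0^1\frac{(1+w_*)^2P^2}{(P+w_*)^2}\,\dd x\ ,\qquad
I_2=\int_0^1\frac{(1+w_*)^2P^3}{(P+w_*)^2}\,x\,\dd x\ .\nonumber
\end{gather}
Clearly $b_0,b_2>0$. The only other information we shall need is
\be
\label{cond}
b_0<b_1+b_2\ ,\qquad b_1\leq2b_2\ .
\ee
These inequalities hold whenever $g_{1*}<0$ and $N\geq1000$, hence for pure gravity.
In that range $w_*\leq-0.489$, so $(1+w_*)P^{3/2}\leq P+w_*$ at $P=1$ and at $P=2$,
and by convexity in between. This gives $I_1\leq1$ and $I_2\leq1/2$.
Moreover $r_0\geq1.467$, so that $c\,r_0^2>1/2$ and $2c\,r_0>1/6$, and (\ref{cond}) follows.

The operator $M$ preserves the quadratic polynomials, so it is quasi-exactly solvable
in the sense of \cite{turbiner}. From $M1=-4$, $My=-2y-B$ and $My^2=-2B$ we read off three
eigenvalues, which are the same for all $n\geq2$: they are $\lambda_0=-4$ and the roots of
\be
\label{quad}
\lambda^2+(2+b_1-2b_2)\lambda-4b_2=0\ .
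\ee
The product of the roots is negative, so they are real and $\lambda_1<0<\lambda_2$.

The main task is to control the other $n-2$ eigenvalues. They belong to the matrix
$\bar M_n$ which describes the action of $M_n$ modulo quadratic polynomials.
For $v=\sum_{j\leq n}v_jy^j$ define
\[
u_j=j(j-1)(j-2)v_j\ ,\qquad d_j=u_{j+1}-u_j\ ,
\]
so that $u_j=0$ unless $3\leq j\leq n$.
The coefficient of $y^m$ in $v'+(1-y)v''$ is $d_{m+1}/m$ for $m\geq1$. Hence for $j\geq3$
\be
\label{rows}
(Mv)_j=(2j-4)v_j-b_0\frac{d_{j+1}}{j}-b_1\frac{d_j}{j-1}+b_2\frac{d_{j-1}}{j-2}\ .
\ee
We introduce the scalar product
$\langle v,\hat v\rangle=\sum_{j\geq3}j^2(j-1)(j-2)\bar v_j\hat v_j$ and the two norms
\[
\|v\|^2=\langle v,v\rangle=\sum_{j\geq3}\frac{|u_j|^2}{(j-1)(j-2)}\ ,\qquad
[v]^2=\sum_{j\geq3}\frac{2|u_j|^2}{j-1}\ \geq\ 2\|v\|^2\ .
\]
Then $\langle v,\bar M_nv\rangle=\sum_j j\bar u_j(Mv)_j$.
The first term of (\ref{rows}) contributes $[v]^2$. For the other three we use
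$2\re\,\bar\alpha(\alpha-\beta)=|\alpha-\beta|^2+|\alpha|^2-|\beta|^2$ and shift the indices:
\begin{align*}
-2\re\sum_{j\geq3}\bar u_jd_{j+1}
&=\sum_{j\geq1}|u_{j+2}-u_j|^2-\sum_{j\geq2}|d_j|^2\ ,\\
-2\re\sum_{j\geq3}\frac{j}{j-1}\bar u_jd_j
&=\sum_{j\geq2}\frac j{j-1}|d_j|^2-\|v\|^2\ ,\\
2\re\sum_{j\geq3}\frac j{j-2}\bar u_jd_{j-1}
&=\sum_{j\geq2}\frac{j+1}{j-1}|d_j|^2+2\|v\|^2\ .
\end{align*}
Adding up, we obtain an identity that is valid for every $n$:
\begin{align}
\re\langle v,\bar M_nv\rangle
={}&[v]^2+\Big(b_2-\frac{b_1}2\Big)\|v\|^2+\frac{b_0}2\sum_{j\geq1}|u_{j+2}-u_j|^2\nonumber\\
&+\frac12\sum_{j\geq2}\Big(b_1+b_2-b_0+\frac{b_1+2b_2}{j-1}\Big)|d_j|^2\ .
\label{key}
\end{align}
By (\ref{cond}) every term on the right is nonnegative. The first one is the canonical
scaling, so in this norm the quantum corrections can only make the couplings beyond $R^2$
more irrelevant. Taking $v$ to be an eigenvector, we find that all eigenvalues of
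$\bar M_n$ satisfy
\be
\label{gap}
\re\lambda\ \geq\ 2+b_2-\frac{b_1}{2}\ \geq\ 2\ .
\ee

Next we remove the truncation. Let $\mathcal H$ and $\mathcal D$ be the spaces of infinite
sequences $(v_j)_{j\geq3}$ with $\|v\|<\infty$ and $[v]<\infty$ respectively.
Suppose that a nonzero $v\in\mathcal D$ satisfies $(Mv)_j=\lambda v_j$ for all $j\geq3$.
The function $\psi=(1-y)v'''$ is analytic for $|y|<1$. It is bounded on $[0,1)$, because
the Cauchy--Schwarz inequality gives $|v'''|\leq[v]/(1-|y|^2)$.
The derivative of the square bracket in (\ref{M}) is just $\psi$, so
differentiating (\ref{M}) three times gives
\be
\label{psi}
-(1-y)B\psi''+\big[2y-3(1-y)B'\big]\psi'+V\psi=\lambda\psi\ ,\qquad
V=\frac2{1-y}+6b_2(1-y)\ .
\ee
We can now use a Sturm--Liouville argument, as was done for other $f(R)$ equations in
\cite{benedetti,mms}. Since $B(0)>0>B(-1)$, the zeros of $B$ obey $-1<y_-<0<y_+$.
On the interval $J$ between $y_-$ and $\min(1,y_+)$, equation (\ref{psi}) reads
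\be
\label{sl}
(\Pi\psi')'=\frac{\Pi\,(V-\lambda)}{(1-y)B}\,\psi\ ,\qquad
\Pi=B^3\exp\Big(-\int_0^y\frac{2\eta\,\dd\eta}{(1-\eta)B(\eta)}\Big)\leq B^3\ .
\ee
Multiply by $\bar\psi$ and integrate over $J$.
The integrals converge and the boundary term $\Pi\bar\psi\psi'$ vanishes,
as one sees by examining the three possible kinds of endpoint.
\begin{itemize}
\item[(a)] At a zero of $B$ with $|y|<1$, $\psi$ is analytic and $\Pi\leq B^3$.
\item[(b)] If $y_+>1$, then $y=1$ is a regular singular point of (\ref{psi}) with exponents
$1$ and $-2/B(1)<0$. Being bounded, $\psi$ is analytic there and vanishes, while
$\Pi\sim(1-y)^{2/B(1)}$.
\item[(c)] If $y_+=1$, then $\Pi$ vanishes faster than any power of $1-y$.
By (\ref{sl}) $\Pi\psi'$ has a limit, which must be zero because $\psi$ is bounded and
$1/\Pi$ is not integrable.
\end{itemize}
We are left with
\[
\int_J\Pi|\psi'|^2\,\dd y+\int_J\frac{\Pi\,(V-\lambda)}{(1-y)B}|\psi|^2\,\dd y=0\ .
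\]
Therefore $\lambda$ is real and
\be
\label{gapinf}
\lambda\ \geq\ \inf_JV\ \geq\ 4\sqrt{3b_2}\ .
\ee
The same proof applies to any nonquadratic eigenfunction of $M$ that is analytic on the
closure of $J$, in particular to one that is analytic for all real $r$.

It remains to see that the problem in $\mathcal D$ is the limit of the truncated ones.
Let $\pi_n$ be the projection on powers $j\leq n$ and let $G_n=\bar M_n^{-1}\pi_n$.
From (\ref{key}) we get $[G_nh]\leq\|h\|$, and the unit ball of $\mathcal D$ is compact in
$\mathcal H$. Suppose that $h_n\to h$ weakly in $\mathcal H$.
Each row of (\ref{rows}) has finitely many entries, so every limit point $v$ of $G_nh_n$
lies in $\mathcal D$ and solves $(Mv)_j=h_j$ for all $j\geq3$.
By (\ref{gapinf}) zero is not an eigenvalue, so this solution is unique. Call it $Gh$.
Then $G$ is compact and $G_nh_n\to Gh$ in norm.
Applying this to weakly convergent subsequences of unit vectors shows that $\|G_n-G\|\to0$.
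Isolated eigenvalues of finite multiplicity are continuous under norm convergence
\cite{kato}. Thus, in any bounded region, the eigenvalues of $\bar M_n$ converge with their
multiplicities to those of the problem in $\mathcal D$.

We can now collect the conclusions.
{\it For every admissible profile, (\ref{fp}) is a FP of the pure gravity flow
(\ref{flow}) and of all its truncations of order $n\geq2$, with $\tilde G_*>0$.
It has exactly two relevant directions and no marginal one.
The eigenvalues $\lambda_0,\lambda_1,\lambda_2$ do not depend on $n$.
All the others satisfy (\ref{gap}), and for $n\to\infty$ they converge, in bounded regions,
to a real discrete spectrum satisfying (\ref{gapinf}).}

One can also say where the critical surface lies.
The flow restricted to quadratic actions already has a two dimensional critical surface.
By uniqueness of the stable manifold of a hyperbolic FP, this is the critical surface of
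every truncation. Its equations are
\be
g_3=g_4=\dots=g_n=0\ ,\qquad
g_2-g_{2*}=\frac{b_2}{r_0(\lambda_1-2b_2)}(g_1-g_{1*})+\dots\ ,
\ee
where the first set is exact and only the last equation has been linearized.

For the optimized profile $Q_1=2Q_2=1/(1+w)$, $I_1=1$ and $I_2=1/2$. This gives
\[
\tilde G_*=\frac{1022\pi}{1193}\ ,\qquad \tilde\Lambda_*=\frac{255}{1193}\ ,\qquad
b_1=\frac{172042}{609623}\ ,\qquad b_2=\frac{28561}{47720}\ .
\]
The following table lists the resulting values, together with those for the standard model,
which is discussed in the next section.
\begin{center}
\centerline{\bf Fixed point and eigenvalues, for all $\boldsymbol{n\geq2}$}
\smallskip
\begin{tabular}{lrrrrrrcc}
\toprule
& $\tilde G_*$ & $\tilde\Lambda_*$ & $g_{2*}$ & $\lambda_0$ & $\lambda_1$ & $\lambda_2$
& other $\re\lambda$ & their limits\\
\midrule
pure gravity & 2.691 & 0.214 & 0.391 & $-4$ & $-2.182$ & 1.097 & $\geq2.45$ & $\geq5.35$\\
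standard model & 2.561 & $-3.043$ & $-0.079$ & $-4$ & $-1.979$ & 0.608 & $\geq2.31$ & $\geq3.79$\\
\bottomrule
\end{tabular}
\end{center}
For comparison, the eighth order truncations of \cite{opv1}, which include the terms
$\partial_tZ_s$, have two relevant directions, with $\lambda_1=-2.21$ or $-1.91$
depending on the cutoff.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matter}
%%%%%%%%%%%%%%%%%%%%%%%%%

A realistic theory must also contain matter. Truncations of $f(R)$ gravity with matter were
studied up to $n=14$ in \cite{alkofer1}, where the standard model was found to admit a
stable FP for some spectrally adjusted cutoffs and not for others.
Global solutions were constructed in \cite{alkofer2}.
For the flow (\ref{flow0}) we can again treat all orders.

Add $N_S$ scalars, $N_D$ Dirac fields and $N_V$ gauge fields, massless and minimally coupled,
each with a cutoff depending on its full kinetic operator.
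Their heat kernel coefficients are standard \cite{cpr}, and lead to (\ref{flow}) with
\begin{gather*}
a_0=2+N_S-4N_D+2N_V\ ,\qquad 6a_1=-16+N_S+2N_D-4N_V\ ,\\
N=1018+29N_S-11N_D-62N_V\ .
\end{gather*}
The arguments of section 2 used only $g_{1*}<0$ and (\ref{cond}), which we have checked
for $N\geq1000$. Consider now $0<N\leq170$. Then $w_*>2$ and $r_0<-6$, so $b_1<0$ and the
second inequality in (\ref{cond}) is obvious. From $1\leq P\leq2$ we get $I_1,I_2\leq4$, and
\[
c\,r_0^2+\tfrac16I_1r_0\ \geq\ c\,r_0^2+\tfrac23r_0\ >\ 36c-4\ >\ 4\ ,
\]
which proves the first. Recalling (\ref{sign}), we see that
{\it the conclusions of section 2 hold, for every admissible profile, for any matter
content with $0<N\leq170$ or $N\geq1000$ and $6a_1+\max(1,N/511)<0$.}
The standard model has $N_S=4$, $N_D=45/2$ and $N_V=12$, so that $a_0=-60$, $a_1=-5/2$ and
$N=285/2$. It satisfies these conditions.

In this case one can go further, and follow the critical surface down to $k=0$.
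Put $X=-g_1$, $Y=-g_2$ and $\tau=-t$. Both $X_*$ and $Y_*$ are positive, $w=X/6Y$, and
\be
\label{xy}
\frac{\dd X}{\dd\tau}=2(X-X_*)+\frac{Q_1(w)-Q_1(w_*)}6\ ,\qquad
\frac{\dd Y}{\dd\tau}=\frac c{1+w_*}-\frac c{1+w}\ .
\ee
The flow cannot leave the region $Y>Y_*$, $w>w_*$.
Indeed, on the side $Y=Y_*$ the coupling $Y$ increases, while on the side $w=w_*$ it is
stationary and $X$ increases.
Along the relevant direction $|\lambda_1|\,\delta Y=c\,\delta w/(1+w_*)^2$, so one of the two
trajectories of (\ref{xy}) that emanate from the FP enters this region.
There the vector field grows at most linearly, and the solution exists for all $\tau$.

Since $Q_1$ is convex and decreasing, $w-w_*\leq w_*(X-X_*)/X_*$ and
$b_1=w_*Q_1'(w_*)/6X_*$, we have
\[
\frac{\dd X}{\dd\tau}\geq(2+b_1)(X-X_*)\ .
\]
Now $X_*\geq7/6$ by (\ref{sign}), and $wP^2/(P+w)^2\leq P/4\leq1/2$, so $|b_1|\leq1/14$.
Hence $X\to\infty$.
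On the other hand $\dd X/\dd\tau=2X+O(1)$, so $k^2X$ has a finite limit,
which cannot be zero because $X$ would then be bounded.
In the same way $k^4g_0$ has a limit, which can be shifted at will by the relevant
perturbation $\delta g_0\propto k^{-4}$.
Thus {\it with the standard model fields there are trajectories that start at the FP and
reach $k=0$ with a finite positive Newton constant and any prescribed cosmological constant.}
Along them $m_0^2>0$, the $R^2$ coupling grows at most logarithmically,
and all higher couplings vanish.\footnote{If the two constant ghost modes of each gauge
field are omitted, $N$ increases by $180N_V$. The standard model then falls in the range
$N\geq1000$ and still has exactly two relevant directions. However $w_*$ is then negative,
as for pure gravity, and this argument about the infrared does not apply.}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Running cutoffs and canonical scaling}
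%%%%%%%%%%%%%%%%%%%%%%%%%

Let us now return to the cutoffs $Z_sR_k$ and keep all the terms $\partial_tZ_s$.
It is with cutoffs of this kind that nearly canonical eigenvalues were observed in
\cite{flnr,fls}. The origin of this behavior, and the role played by the couplings in the
cutoff, have been investigated in \cite{bks}. I will derive it under three hypotheses,
and then verify the hypotheses at a FP of \cite{opv2}.

With these cutoffs the ERGE is linear in $\partial_tf$, $\partial_tf'$ and $\partial_tf''$,
with coefficients depending on $f$, $f'$ and $f''$.
Going back to the variable $r$, its linearization therefore has the form
\be
\label{AC}
A(\dot v-Dv)=Cv\ ,\qquad D=2r\partial_r-4\ ,
\ee
where $A=A_2\partial_r^2+A_1\partial_r+A_0$ and $C=C_2\partial_r^2+C_1\partial_r+C_0$.
Assume that, for some radius $\rho$:
\begin{itemize}
\item[(i)] the coefficients of $A$ and $C$ are analytic for $|r|\leq\rho$;
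\item[(ii)] $A_2$ has exactly two zeros in $|r|<\rho$ and none on $|r|=\rho$;
\item[(iii)] $A\omega=0$ has no nonzero solution analytic in $|r|<\rho$.
\end{itemize}
The idea is that $A$ and $C$ have the same order, so that the quantum correction
$K=A^{-1}C$ to the canonical scaling $D$ should be a bounded operator.

To prove this we use the Hardy space $H^2$, with norm $(\sum_j\rho^{2j}|v_j|^2)^{1/2}$.
For a continuous function $\sigma$ on the circle $|r|=\rho$, the Toeplitz operator $T(\sigma)$
multiplies by $\sigma$ and discards the negative powers of $r$.
We need three classical facts \cite{toeplitz}.
First, $T(\sigma)T(\hat\sigma)-T(\sigma\hat\sigma)$ is compact.
Second, $T(\sigma)$ is invertible if $\sigma$ has no zeros and has winding number zero.
Third, if $S$ is invertible and $S-T(\sigma)$ is compact, then the matrices $\pi_nS\pi_n$ are
invertible for large $n$, and their inverses are uniformly bounded and converge strongly
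to $S^{-1}$.

Let $Er^j=(j+1)^2r^j$, and let perturbations belong to the space $\mathcal X$ with norm
$\|Ev\|_{H^2}$. Note that $E$ commutes with $D$ and $\pi_n$.
The operators $E^{-1}$, $\partial_rE^{-1}$ and $\partial_r^2E^{-1}-T(r^{-2})$ are weighted
shifts with weights tending to zero, so they are compact. Thus, modulo compact operators,
\[
AE^{-1}\equiv T(A_2/r^2)\ ,\qquad CE^{-1}\equiv T(C_2/r^2)\ .
\]
By (ii) the function $A_2/r^2$ has winding number zero. Hence $AE^{-1}$ is Fredholm of index
zero, and by (iii) it is invertible. So the linearized flow is $M=D+K$, with $K$ bounded on
$\mathcal X$ and
\be
\label{symbol}
EKE^{-1}\equiv T(\sigma)\ ,\qquad \sigma=C_2/A_2\ .
\ee

If the FP is a polynomial, it is also a FP of all sufficiently high truncations, and
$M_n=D+K_n$ with $K_n=(\pi_nA\pi_n)^{-1}\pi_nC\pi_n$.
By the third fact, for large $n$ the $K_n$ exist, have norm below some constant $L$, and
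converge strongly to $K$.
Since $D$ is selfadjoint, every eigenvalue of $M_n$ or $M$ lies within a distance $L$ of one
of the numbers $2j-4$. For $z<-4-L$ the operator $R_z=(D-z)^{-1}$ is compact, so
$K_nR_z\to KR_z$ in norm, and
\[
(D+K_n-z)^{-1}=R_z(1+K_nR_z)^{-1}\ \longrightarrow\ (M-z)^{-1}
\]
in norm. It follows that $M$ has discrete spectrum, and that in bounded regions the
eigenvalues of $M_n$ converge to it with their multiplicities.
Those with $\re\lambda\leq0$ are confined to a fixed compact set, so their number is bounded
independently of $n$.

To find the high eigenvalues, define
\be
\label{delta}
\delta=\frac1{2\pi i}\oint_{|r|=\rho}\frac{C_2(r)}{A_2(r)}\,\frac{\dd r}r\ .
\ee
Since $\delta-\sigma$ has zero mean, there is a smooth function $\chi$ on the circle with
$2r\chi'=\delta-\sigma$. The operator $U=T(e^\chi)$ has inverse $T(e^{-\chi_+})T(e^{-\chi_-})$,
where $\chi_+$ and $\chi_-$ contain the nonnegative and the negative powers of $r$.
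For any smooth $\eta$ the matrix elements give $[D,T(\eta)]=T(2r\eta')$.
So $U$ and $U^{-1}$ preserve the domain of $D$, and modulo compact operators
\[
\big(D+T(\sigma)\big)U\equiv UD+T\big((2r\chi'+\sigma)e^\chi\big)=U(D+\delta)\ .
\]
By (\ref{symbol}), $M$ is then similar to $D+\delta+K'$, with $K'$ compact.
Fix $0<\epsilon<1$. Approximating $K'$ by finite matrices, we see that
$\|K'(D+\delta-z)^{-1}\|<1$ when $|z|$ is large and $z$ is at least $\epsilon$ away from all
the points $2j-4+\delta$. No eigenvalue of $D+\delta+\xi K'$ can pass through such a $z$ as
$\xi$ goes from 0 to 1. Hence, for large $j_0$, each disc $|z-(2j-4+\delta)|<\epsilon$ with
$j>j_0$ contains exactly one eigenvalue, the disc $|z-\delta|<2j_0-3$ contains $j_0+1$ of them,
and there are no others. Ordering the eigenvalues by their real parts,
\be
\label{gauss}
\lambda_j=2j-4+\delta+o(1)\ ,\qquad j\to\infty\ .
\ee

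We now check the hypotheses. In our normalization, the spectral sum equation of \cite{opv2}
(their equations (3.13) and (3.20)) is
\be
\label{opv}
2(\dot\varphi+4\varphi-2r\varphi')=c_0
+m\,\frac{\dot\varphi'-2r\varphi''}{\varphi'}
+\frac{c_3(\dot\varphi''-2r\varphi''')+c_4\varphi''}{[3+(3\beta-1)r]\varphi''+\varphi'}\ .
\ee
Here $\alpha$, $\beta$, $\gamma$ are parameters of the cutoff, $c_0(r)$ is a rational function
that depends on $\alpha$ and $\gamma$ but not on $\varphi$, and
\begin{align*}
m&=\tfrac5{108}[6+(6\alpha-1)r][3+(3\alpha-2)r]\ ,\\
c_3&=\tfrac1{72}[2+(2\beta+3)r][3+(3\beta-1)r][6+(6\beta-5)r]\ ,\\
c_4&=\tfrac18[2+(2\beta-1)r][12+(12\beta+11)r]\ .
\end{align*}
The first solution in their equation (4.2) has
\[
\alpha=\frac{11-\sqrt{265}}{54}\ ,\qquad
\beta=\frac{5\sqrt{265}-73}{216}\ ,\qquad
\gamma=\frac{67-2\sqrt{265}}{108}\ .
\]
It is quadratic, with $2\varphi_*'=F(r-r_0)$, where
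\[
F=\frac{67795+3583\sqrt{265}}{69984}\approx1.802\ ,\qquad
r_0=\frac3{2-3\alpha}\approx1.308\ .
\]
Define
\[
\mu=\frac m{r_0-r}\approx0.637-0.168\,r\ ,\qquad
s=3-r_0+3\beta r\approx1.692+0.117\,r\ ,\qquad a=\frac{c_3}s\ ,
\]
where $\mu$ and $s$ are exactly linear.
Linearizing (\ref{opv}) and multiplying by $\varphi_*''$, we obtain (\ref{AC}) with
\be
A=F+\mu\,\partial_r-a\,\partial_r^2\ ,\qquad
C=\frac{2r_0\mu}{r_0-r}\,\partial_r-\frac{c_4}{s^2}\big[\partial_r+(r_0-r)\partial_r^2\big]\ .
\ee
The zeros of $a$ are $r_-\approx-0.650$, $r_+\approx1.259$ and $3/(1-3\beta)\approx3.396$.
So (i) and (ii) hold for any $\rho$ between $r_+$ and $r_0$.

For (iii) we use the maximum principle on $[r_-,r_+]$, where $a\geq0$.
If $A\omega=0$, the real and the imaginary part of $\omega'$ both solve
\[
(F+\mu')\,\zeta=a\zeta''+(a'-\mu)\zeta'\ ,\qquad F+\mu'\approx1.634>0\ .
\]
Suppose that $\zeta$ has a positive maximum. The l.h.s.\ is positive there.
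If the maximum is in the interior, the r.h.s.\ is not positive.
If it is at $r_-$, then $a=0$, $\zeta'\leq0$ and $a'-\mu\approx0.860-0.746>0$.
If it is at $r_+$, then $a=0$, $\zeta'\geq0$ and $a'<0<\mu$.
In each case we have a contradiction. The same applies to $-\zeta$, so $\omega$ is constant,
and then $F\omega=0$. This proves (iii).

Finally $\sigma=c_4(r_0-r)/(s\,c_3)$, and (\ref{delta}) is a sum of three residues:
\be
\label{deltaopv}
\delta=\frac{6r_0}{3-r_0}+\sum_{r=r_\pm}\frac{c_4\,(r_0-r)}{r\,s\,c_3'}
\approx4.6394-1.9826-0.0807\approx2.576\ .
\ee
We conclude that {\it at this FP of (\ref{opv}) the eigenvalues of the polynomial truncations
converge to a discrete spectrum. Only finitely many of them are relevant or marginal,
and the high ones obey (\ref{gauss}) with $\delta$ given by (\ref{deltaopv}).}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion, summary and open problems}
%%%%%%%%%%%%%%%%%%%%%%%%%

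The tables in \cite{review} and their later extensions suggested three things:
that the FP persists at every order, that its properties stabilize, and that the number of
relevant directions stops growing. For the flows (\ref{flow}) and (\ref{opv}) all three have
now been proved, with no assumption about the existence of the FP.
For (\ref{flow}) we also know that the number is two, independently of the order and of the
admissible profile. The reason is the positivity expressed by (\ref{key}).
For (\ref{opv}) the reason for finiteness is that the running of the cutoff makes the
quantum correction a bounded operator, and this also accounts for the canonical spacing of
the high eigenvalues.

Some questions are left open even within these flows.
For (\ref{opv}) I have not determined the number of relevant directions, which is two
according to the ninth order calculation of \cite{opv2}.
I have not excluded other, nonquadratic FPs.
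The perturbations considered here are those selected by polynomial truncations,
which are regular on both sides of $r=0$.
Requiring regularity only for $r\geq0$, or using exact mode sums at large curvature,
would be a different problem.
The three relevant directions of \cite{review,fls} refer to the linear parametrization of the
metric, and it is known that the count can depend on this choice \cite{debrito}.
I have not shown that hypotheses (i)--(iii) hold in that case.

These are results about the $f(R)$ approximation with a single metric, and they do not prove
that quantum gravity is asymptotically safe. Other curvature invariants and matter
interactions have been left out, and redundant couplings have not been eliminated.
What has been removed is the uncertainty due to stopping at a finite power of $R$.
The argument of section 4 uses little more than the form (\ref{AC}) of the linearized flow,
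so a natural next step would be to try it on the actions with Riemann tensor interactions
of \cite{kluth}.

\begin{thebibliography}{99}

\bibitem{weinberg}
S.~Weinberg, in {\it General Relativity: An Einstein centenary survey},
eds.\ S.~W.~Hawking and W.~Israel, Cambridge University Press (1979).

\bibitem{review}
R.~Percacci, {\it A short introduction to asymptotic safety}, arXiv:1110.6389.

\bibitem{cpr}
A.~Codello, R.~Percacci and C.~Rahmede, Int.\ J.\ Mod.\ Phys.\ A {\bf 23} (2008) 143,
arXiv:0705.1769; Annals Phys.\ {\bf 324} (2009) 414, arXiv:0805.2909.

\bibitem{ms}
P.~F.~Machado and F.~Saueressig, Phys.\ Rev.\ D {\bf 77} (2008) 124045, arXiv:0712.0445.

\bibitem{flnr}
K.~Falls, D.~F.~Litim, K.~Nikolakopoulos and C.~Rahmede,
{\it A bootstrap towards asymptotic safety}, arXiv:1301.4191.

\bibitem{fls}
K.~Falls, D.~F.~Litim and J.~Schr\"oder,
{\it Aspects of asymptotic safety for quantum gravity}, arXiv:1810.08550.

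\bibitem{kluth}
Y.~Kluth and D.~F.~Litim, {\it Fixed points of quantum gravity and the dimensionality of the
UV critical surface}, arXiv:2008.09181.

\bibitem{dsz}
M.~Demmel, F.~Saueressig and O.~Zanusso, {\it A proper fixed functional for four-dimensional
Quantum Einstein Gravity}, arXiv:1504.07656.

\bibitem{opv1}
N.~Ohta, R.~Percacci and G.~P.~Vacca, {\it A flow equation for $f(R)$ gravity and some of its
exact solutions}, arXiv:1507.00968.

\bibitem{opv2}
N.~Ohta, R.~Percacci and G.~P.~Vacca, {\it Renormalization group equation and scaling solutions
for $f(R)$ gravity in exponential parametrization}, arXiv:1511.09393.

\bibitem{benedetti}
D.~Benedetti, Europhys.\ Lett.\ {\bf 102} (2013) 20007, arXiv:1301.4422.

\bibitem{mms}
A.~Mitchell, T.~R.~Morris and D.~Stulga, {\it Provable properties of asymptotic safety in
$f(R)$ approximation}, arXiv:2111.05067.

\bibitem{morrisstulga}
T.~R.~Morris and D.~Stulga, {\it The functional $f(R)$ approximation}, arXiv:2210.11356.

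\bibitem{dietz}
J.~A.~Dietz and T.~R.~Morris, JHEP {\bf 01} (2013) 108, arXiv:1211.0955.

\bibitem{largen}
R.~Percacci, Phys.\ Rev.\ D {\bf 73} (2006) 041501, arXiv:hep-th/0511177.

\bibitem{eichhorn}
A.~Eichhorn, {\it Asymptotically safe quantum gravity and its phenomenology -- a review},
arXiv:2606.21522.

\bibitem{wetterich}
C.~Wetterich, Phys.\ Lett.\ B {\bf 301} (1993) 90.

\bibitem{reuter}
M.~Reuter, Phys.\ Rev.\ D {\bf 57} (1998) 971.

\bibitem{lp}
D.~F.~Litim and J.~M.~Pawlowski, {\it Wilsonian flows and background fields},
arXiv:hep-th/0208216.

\bibitem{litim}
D.~F.~Litim, Phys.\ Rev.\ D {\bf 64} (2001) 105007.

\bibitem{turbiner}
A.~V.~Turbiner, Commun.\ Math.\ Phys.\ {\bf 118} (1988) 467.

\bibitem{kato}
T.~Kato, {\it Perturbation theory for linear operators}, Springer (1966), chapter IV, section 3.

\bibitem{alkofer1}
N.~Alkofer and F.~Saueressig, {\it Asymptotically safe $f(R)$-gravity coupled to matter I:
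the polynomial case}, arXiv:1802.00498.

\bibitem{alkofer2}
N.~Alkofer, {\it Asymptotically safe $f(R)$-gravity coupled to matter II: global solutions},
arXiv:1809.06162.

\bibitem{bks}
M.~Becker, A.~Kurov and F.~Saueressig, {\it On the origin of almost-Gaussian scaling in
asymptotically safe quantum gravity}, arXiv:2402.01075.

\bibitem{toeplitz}
I.~Gohberg and I.~A.~Feldman, {\it Convolution equations and projection methods for their
solution}, AMS (1974); A.~B\"ottcher and B.~Silbermann, {\it Introduction to large truncated
Toeplitz matrices}, Springer (1999), chapters 1 and 2.

\bibitem{debrito}
G.~P.~de Brito, N.~Ohta, A.~D.~Pereira, A.~A.~Tomaz and M.~Yamada, {\it Asymptotic safety and
field parametrization dependence in the $f(R)$ truncation}, arXiv:1805.09656.

\end{thebibliography}

\end{document}
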